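\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lm}{\Lambda_{\max}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{Broken replicas without shock waves in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Guerra's mechanical analogy, the overlaps of the Sherrington-Kirkpatrick model with $K$ steps of replica symmetry breaking obey a Burgers equation in $K+1$ dimensions. Barra, Del Ferraro and Tantari gave variational solutions for $K=0,1$ and read the phase transition as a shock wave.

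We prove that, for every $K$ and every choice of the Parisi parameters, characteristics never cross inside the physical domain. The solution is smooth there for all times and continuous up to the boundary, and the transition is a caustic at the vertex of the domain. Consequently, in zero field and at every temperature, the $K$-RSB functional has exactly one local minimum in the overlaps, its self-consistency equations have at most one solution with $0<q_0<\dots<q_K$, and their iteration converges to the minimum. Characteristics do not cross for $K=\infty$ either. These results follow from one Hessian bound, which extends the zero-field Lata\l a-Guerra lemma from $K=0$ to all $K$.
\end{abstract}

\section{Introduction}

Parisi solved the Sherrington-Kirkpatrick model (SK) through a sequence of approximations with $K=0,1,2,\dots$ steps of replica symmetry breaking (RSB) \cite{parisi}. The limit of this sequence is now well understood. Guerra \cite{broken} and Talagrand \cite{tal} proved that it gives the free energy, Auffinger and Chen \cite{AC1} that the optimal order parameter is unique, and Lopatto \cite{L1,L2} that its support is an interval.

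A parallel line of work, opened in \cite{sumrule} and extended to broken replicas in \cite{BDG}, regards the free energy as a mechanical action. Time is the squared inverse temperature, and the space coordinates are the variances $0\le x_0\le\dots\le x_K$ of a hierarchical Gaussian field. Barra, Del Ferraro and Tantari \cite{BDT} solved the resulting equation for $K=0,1$ by a Cole-Hopf transform and a saddle point. For $K=0$ they found that the density of characteristics diverges at the critical temperature, and interpreted this as a shock. Their method leaves open whether the saddle point is unique and nondegenerate, that is, where the shocks are. They also left open the limit $K\to\infty$.

For $K=0$ the answer is the Lata\l a-Guerra lemma \cite{sumrule}, \cite[Proposition 1.3.8]{book}, recently formulated as absence of caustics in \cite[Theorem 4.4]{ABLLP}. For $K=\infty$ the Hamilton-Jacobi description is exact \cite{M,MP}, and the characteristic that carries the free energy is unique at generic points \cite{CI1}. Non-crossing of all characteristics, however, has been established for short times \cite{CM,CI2}. For $1\le K<\infty$ we know of no uniqueness result valid at all temperatures. The convexity of \cite{AC1} does not give one, since mixing two order parameters destroys the prescribed weights of their atoms. In the overlaps themselves the initial action is concave \cite{CIM,Ho}, which is the sign that makes characteristics focus.

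We settle the question for all $K$, without deterministic external field. The characteristics are the lines $x=y-tp(y)$, where $p_k(y)$ is the $k$-th overlap of a single spin in a field with variances $y_0<\dots<y_K$. Our main estimate is that
\be\label{intro}
\text{every eigenvalue of }\nabla p(y)\text{ is strictly smaller than }\max_{0\le k\le K}\frac{p_k-p_{k-1}}{y_k-y_{k-1}},
\ee
with $p_{-1}=y_{-1}=0$. In other words, each characteristic leaves the physical domain before it can focus. The proof builds on the shape inequalities found by Lopatto \cite{L1}. We derive from them a quantitative estimate on each step of the hierarchy, and join the steps through a variational bound on the Hessian.

The paper is organized as follows. Section Two sets up the problem and tests the idea at the replica symmetric level. Section Three studies the Parisi equation with the magnetization as coordinate. Section Four proves (\ref{intro}) (Theorem \ref{t1}), deduces absence of shocks and uniqueness for every $K$ (Theorem \ref{t2}), and passes to $K=\infty$ (Theorem \ref{t3}). The last section discusses what remains open.

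\section{Setting the stage: The mechanical analogy and the replica symmetric case}

Fix $K\ge0$ and Parisi parameters $0\le m_0<m_1<\dots<m_K<m_{K+1}=1$. The physical case is $m_0=0$; we allow $m_0>0$ in order to treat the boundary of the domain later. Put $w_k=m_{k+1}-m_k$ and $\|a\|^2=\sum_{k=0}^Kw_ka_k^2$. Space is the open cone
\[
\cC=\{y\in\mathbb R^{K+1}:0<y_0<\dots<y_K\},
\]
with closure $\bC$. For $y\in\bC$ set $y_{-1}=0$, $I_k=[y_{k-1},y_k]$ and $d_k=y_k-y_{k-1}$, and let $m=m(s)$ equal $m_k$ on $I_k$. Quantities containing $m$ have one-sided values at the points $y_k$. The action of a free spin is
\be\label{pde}
S_0(y)=2\ln2+2\Phi(0,0)-y_K,\qquad
\partial_s\Phi+\tfrac12\big(\Phi_{hh}+m\Phi_h^2\big)=0,\quad\Phi(y_K,h)=\ln\cosh h .
\ee

We write $u=\Phi_h$ for the magnetization and $c=\Phi_{hh}$ for the susceptibility. Let $dX_s=m\,u(s,X_s)\,ds+dB_s$ with $X_0=0$ and $B$ a Brownian motion, and abbreviate $\E f=\E f(s,X_s)$. Then $(\E f)'=\E\,\cL f$, where $\cL=\partial_s+\frac12\partial_h^2+mu\,\partial_h$. Differentiating (\ref{pde}) gives $\cL u=0$ and $\cL c=-mc^2$. Hence $Y=\E c$ and $G=\E c^2$ satisfy
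\be\label{YG}
(\E u^2)'=G,\qquad Y'=-mG,\qquad G'=\E[c_h^2-2mc^3].
\ee
The overlaps are $p_k(y)=\E u^2|_{s=y_k}$. They satisfy the classical relation, recovered in Section \ref{second},
\be\label{grad}
\partial_{y_k}S_0=-w_kp_k .
\ee
Let $\Lambda_k(y)$ be the mean of $G$ over $I_k$, or its value if $I_k$ is a point, and let $\Lm=\max_k\Lambda_k$. These are positive continuous functions on $\bC$, and $p_k-p_{k-1}=\Lambda_kd_k$.

The $K$-RSB approximation of \cite{BDG,BDT} is the Hamilton-Jacobi problem
\be\label{hj}
\partial_tS+\sum_{k=0}^K\frac{(\partial_{x_k}S)^2}{2w_k}=0,\qquad S(0,\cdot)=S_0,
\ee
with the Hopf-Lax solution
\be\label{hl}
S(t,x)=\min_{y\in\bC}\cP_{t,x}(y),\qquad\cP_{t,x}(y)=S_0(y)+\frac{\|y-x\|^2}{2t}.
\ee
The minimum exists because $S_0$ is Lipschitz. For $m_0=0$, the function $\frac12\cP_{\beta^2,0}(\beta^2q)+\beta^2/4$ is Parisi's $K$-RSB trial pressure at inverse temperature $\beta$. The characteristics through $(t,x)$ start from the points $y\in\bC$ that solve the self-consistency equations
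\be\label{sc}
y=x+tp(y),\qquad\text{equivalently}\qquad\big(1-t\Lambda_k(y)\big)d_k=x_k-x_{k-1}\quad(0\le k\le K),
\ee
where $x_{-1}=0$. We call a solution \emph{stable} if $t\Lm(y)\le1$. For $x\in\bC$ the inequality $t\Lambda_k\le1$ is automatic when $d_k>0$. When $d_k=0$ it is the de Almeida-Thouless condition $tG(y_k)\le1$ for the collapsed step.

Consider first $K=0$ and $m_0=0$. Here $p(y)=\E\tanh^2(\sqrt yZ)$ with $Z$ standard Gaussian. Since $\tanh(h)/h$ decreases for $h>0$, the ratio $\Lambda_0=p(y)/y$ has negative derivative, that is,
\be\label{LG}
p'(y)<\Lambda_0(y)\qquad(y>0).
\ee
This is the Lata\l a-Guerra lemma in zero field. As long as $x=y(1-t\Lambda_0)\ge0$, it gives $dx/dy=1-tp'>1-t\Lambda_0\ge0$. The Jacobian does vanish at $(t,y)=(1,0)$, as found in \cite{BDT}. But the fold that opens for $t>1$ lies in $x<0$, where the field would have negative variance.

Note that the condition $tG(y_0)\le1$ was not used. It is in fact false for the positive solution at $x=0$, $t>1$, because $G$ increases by (\ref{YG}) and has mean $1/t$. For general $K$ too we must do without replicon stability.

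\section{The Parisi equation within the magnetization framework}

Throughout this section $y\in\cC$ is fixed. Write $\Phi(s,h)=h+F(s,\xi)$ with $\xi=e^{-2h}$, so that $F(y_K,\xi)=\ln\frac{1+\xi}2$. By the Cole-Hopf transform, going back by an amount $\theta$ inside $I_k$ replaces $F$ with
\[
\frac1m\ln\E\exp\Big(m\sqrt\theta Z+mF\big(\xi e^{-2\sqrt\theta Z}\big)\Big),
\]
or with $\E F(\xi e^{-2\sqrt\theta Z})$ if $m=0$. Differentiation under the average shows inductively that $F$ is nondecreasing and smooth in $\xi\in[0,\infty)$, with derivatives of polynomial growth, and that $F_\xi(s,0)>0$. The expression is even in $\sqrt\theta$, so $F$ is also smooth in $s\in I_k$ and in the $d_k$, endpoints included.

The function $\Phi$ is even in $h$, $c>0$, and $u=1-2\xi F_\xi$. We may therefore use $u\in(-1,1)$ as a coordinate. As a function of $(s,u)$, $c$ is smooth on $I_k\times[-1,1]$ and vanishes at $u=\pm1$. A dot will denote the $s$-derivative at fixed $u$, so that
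\[
\partial_h=c\,\partial_u,\qquad\cL f=\dot f+\tfrac12c^2f_{uu}.
\]
Define
\[
z=-\tfrac12c_u,\qquad\kappa=z_u-m,\qquad j=c\kappa,\qquad D=zj-j_h .
\]
From these definitions and $\cL c=-mc^2$ we get
\be\label{basic}
\begin{gathered}
c_h=-2zc,\qquad z_h=j+mc,\qquad c\kappa_h=3zj-D,\\
\dot c=cj,\qquad\dot z=\tfrac12(zj+D),\qquad\cL(cj)=2cj^2 .
\end{gathered}
\ee
The last identity is the $s$-derivative of $\dot c=c^2\kappa$.

\subsection{Shape inequalities}

The method of this subsection is Lopatto's \cite{L1}, and we claim no novelty for its inequalities. We include the proofs for completeness. The first group is
\be\label{shape}
\kappa>0,\qquad\kappa_u\ge0,\qquad D\ge0\qquad(0\le u\le1).
\ee
We have $\dot\kappa=-\frac12(c^2\kappa)_{uu}$. With $\gamma=\frac12(c^2)_{uu}=4z^2-2cz_u$, this equation and its $u$-derivative read
\begin{align}
\cL\kappa-4cz\,\kappa_u+\gamma\kappa&=0,\label{e1}\\
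\cL\kappa_u-6cz\,\kappa_{uu}+(3\gamma-2j)\kappa_u&=-12zz_u\kappa.\label{e2}
\end{align}
For the operator $\cA=\cL-2z\partial_h$, (\ref{basic}) gives $\cA z=-2mcz$ and $\cA j=2j^2+mcj$. Differentiating in $h$, we get $\cA j_h=(6j+2mc)j_h-2mczj$. Since $\cA(zj)=z\cA j+j\cA z+z_hj_h$,
\be\label{e3}
\cL D-2cz\,D_u-(5j+mc)D=-3zj^2 .
\ee

In (\ref{e1})--(\ref{e3}) all coefficients are bounded, and drift and diffusion vanish at $u=\pm1$. The backward maximum principle therefore needs no boundary condition there. At $u=0$ both $\kappa_u$ and $D$ vanish by parity. At $s=y_K$ we have $c=1-u^2$, so $\kappa=D=0$ if these are computed with $m=1$. Crossing $y_k$ downwards adds $w_k$ to $\kappa$ and $3w_kzc$ to $D$. Inside $I_k$, (\ref{e1}) keeps $\kappa$ positive. Then $z\ge0$ and $z_u>0$ on $[0,1]$, so the right sides of (\ref{e2}) and (\ref{e3}) are nonpositive, and $\kappa_u$ and $D$ stay nonnegative. This proves (\ref{shape}).

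For $s>0$ write the density of $X_s$ as $\rho=e^{m\Phi-V}$. The function $V$ is even, and the second group of inequalities is
\be\label{forward}
V_{hh}\ge0,\qquad V_{hhh}\le0\qquad(h\ge0).
\ee
Indeed, $e^{-V}$ solves the forward heat equation on each $I_k$ and is a multiple of the heat kernel on $I_0$, while $V$ increases by $w_k\Phi$ across $y_k$. Thus $e^{-V}$ is proportional to the heat kernel times a Brownian bridge average of $\exp(-\sum_{y_i<s}w_i\Phi(y_i,\cdot))$. It follows that $V-h^2/2s$ has bounded $h$-derivatives of every positive order. Convexity of $V$ is preserved by the jumps and, by Pr\'ekopa's theorem, by the heat flow. The bounded function $f=V_{hhh}$ vanishes on $I_0$ and at $h=0$, jumps by $w_kc_h\le0$, and solves $\partial_sf=\frac12f_{hh}-V_hf_h-3V_{hh}f$. The maximum principle gives $f\le0$, as in \cite{EN}.

Finally, set $A=V_h+z-mu$ and $\av f=\E[c^2f]/G$. This average has density $\nu=c^2\rho/G$ in $h$, and
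\be\label{ibp}
A_h=V_{hh}+j\ge j,\qquad A\ge0\ \text{ for }h\ge0,\qquad\nu_h=-(3z+A)\nu .
\ee
The Gaussian decay of $\rho$ justifies the integrations by parts and the differentiations under the integral below.

\subsection{A monotone ratio}

Consider the ratio
\be\label{r}
r(s)=\frac{\E c_h^2}{2\E c^3}=\frac{2\av{z^2}}{\av c},\qquad\text{for which}\qquad G'=2(r-m)\E c^3 .
\ee
It is continuous on $[0,y_K]$, and it is familiar from the continuous theory, where it equals $m$ in the interior of the support \cite{SD,AC2}. Lopatto \cite{L1} showed that $r-m$ changes sign at most once on each step. We need a rate, and obtain it from a variant of his covariance identity.

Let $g=4z^2-2rc$, which increases with $|h|$ and has $\av g=0$. Define the odd function
\[
\Theta(h)=\frac1{\nu(h)}\int_h^\infty g\,\nu .
\]
It is positive for $h>0$, and $\av{fg}=\av{f_h\Theta}$.

Put $P=c\rho$, so that $\E[c^2f]=\int Pf\,du$. The martingale $u(s,X_s)$ has density $P/c^2$. Its Fokker-Planck equation and (\ref{basic}) give $\dot P=\frac12c^2P_{uu}+2jP$. Using $c^2\partial_u^2=\partial_h^2+2z\partial_h$ and $P_h=-(z+A)P$, we find
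\[
H:=\frac{\dot P}P=\tfrac12\big(A^2-V_{hh}-z^2-mc\big)+j,\qquad
(H+j)_h=AA_h-\tfrac12V_{hhh}+zj-2D .
\]
Moreover $\dot g=jg+4zD-2r'c$. Differentiating $\int Pg\,du=0$ in $s$ therefore yields
\be\label{rid}
2r'\av c=\av{(H+j)g}+4\av{zD}
=\av{\Theta\big(AA_h-\tfrac12V_{hhh}+zj\big)}+2\av{D(2z-\Theta)} .
\ee

To find the sign of the last term, compute from (\ref{basic}) and (\ref{ibp})
\[
-\big((2z-\Theta)\nu\big)_h=2cQ\nu,\qquad Q=\frac{z(z+A)}c-\kappa+r-m .
\]
For $h\ge0$, the bounds $z_h\ge j$ and $A_h\ge j$ give
\[
cQ_h=2zz_h+z_hA+zA_h+2z^2(z+A)-3zj+D\ge0 .
\]
The function $(2z-\Theta)\nu$ vanishes at $0$ and at $\infty$. Since $Q$ is nondecreasing, this function is nonnegative on $[0,\infty)$, and $Q\le0$ at $h=0$. Together with (\ref{shape}), (\ref{forward}) and (\ref{rid}), these two facts give
\be\label{rmono}
2r'\av c\ge\av{\Theta zj}>0,\qquad\kappa\ge r-m .
\ee
In particular $r$ is strictly increasing.

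Suppose now that $r>m$. For $h\ge0$, (\ref{rmono}) implies
\[
zj=\frac{\kappa}{\kappa+m}\,zz_h\ge\frac{r-m}{2r}\,(z^2)_h .
\]
Also $\av{\Theta(z^2)_h}=\av{gz^2}\ge4\big(\av{z^4}-\av{z^2}^2\big)$, because $-c$ and $z^2$ both increase with $|h|$. Under $\av\cdot$ the variable $|z|$ has density proportional to $P/z_u$, which is nonincreasing. Its law is thus a mixture of uniform laws on intervals starting at $0$, so $\av{z^4}\ge\frac95\av{z^2}^2$. With $\av{z^2}=r\av c/2$ we obtain
\[
r'\ge\tfrac15(r-m)\,r\av c .
\]
By the Cauchy-Schwarz inequality $\av c\ge G/Y$, so $r\av c\ge mG/Y=-Y'/Y$. Hence
\be\label{rate}
(r-m)\,Y^{1/5}\ \text{ is nondecreasing on the part of $I_k$ where }r>m .
\ee

\subsection{A reverse Cauchy-Schwarz inequality}

Let $c_0=c|_{u=0}$ and
\[
\omega=(c_0-c)\Big(\frac Az+\frac{z_h}{z^2}\Big)-c .
\]
Since $z_u$ is nondecreasing on $[0,1]$, we have $z^2=\int_0^u2zz_u\le z_u(c_0-c)$. Therefore $\omega\ge0$. Apply $\av{f_h}=\av{(3z+A)f}$ to the smooth functions $f=(c_0-c)c^i/z$, with $i=0,-1$. This gives
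\[
\av{c^{i+1}}-(3+2i)\av{(c_0-c)c^i}=\av{c^i\omega}.
\]
With $\eta=\av\omega/c_0\ge0$, the two cases read $\av c=c_0(3+\eta)/4$ and $c_0\av{1/c}=2-\av{\omega/c}\le2-\eta$. Multiplying them,
\be\label{C}
C:=\frac{Y\,\E c^3}{G^2}=\av c\av{1/c}\le\frac{(3+\eta)(2-\eta)}4\le\frac32 .
\ee

\section{Breaking replica symmetry: Many dimensions and no shocks}

For $y\in\cC$ we use the notation
\[
G_k=G(y_k),\qquad r_k=r(y_k),\qquad\tau=\frac1G,\qquad\tau_k=\frac1{G_k},\qquad R_k=\int_{I_k}\frac{ds}Y .
\]

\subsection{The second variation of the action}\label{second}

Fix $a\in\mathbb R^{K+1}$. Let $\varphi$ be linear on each $I_k$, with $\varphi(0)=0$ and $\varphi(y_k)=a_k$. Take the solution of (\ref{pde}) for $y+\varepsilon a$, evaluated at $s+\varepsilon\varphi(s)$, and let $\Phi^*(s,u)$ be its Legendre transform in $h$. Its value at $s=y_K$ does not depend on $\varepsilon$, and
\[
\Phi^*_{uu}=\frac1c,\qquad\dot\Phi^*=\tfrac12(1+\varepsilon\varphi')(c+mu^2),\qquad
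\dot c=-(1+\varepsilon\varphi')\,c^2\big(\tfrac12c_{uu}+m\big).
\]
Let $\delta$ denote the derivative in $\varepsilon$ at $\varepsilon=0$, at fixed $(s,u)$, and put $v=\delta c$. By the representation of $\Phi$ through $F$, the variations $\delta\Phi^*$, $\delta^2\Phi^*$ and $v$ are smooth up to $u=\pm1$. They are continuous in $s$ and vanish at $s=y_K$. Since $v=-c^2\delta\Phi^*_{uu}$ and $\delta^2c=-c^2\delta^2\Phi^*_{uu}+2v^2/c$, we have
\be\label{var}
\cL\,\delta\Phi^*=\tfrac12\varphi'(c+mu^2),\qquad
\cL\,\delta^2\Phi^*=\varphi'v+\frac{v^2}c,\qquad
\cL v=2jv+\varphi'cj .
\ee

Now $\Phi(0,0)=-\Phi^*(0,0)$, so the first equation gives $2\delta\Phi(0,0)=\int\varphi'\,\E[c+mu^2]\,ds$. Here and below, integrals without limits are over $[0,y_K]$. By (\ref{YG}), $\E[c+mu^2]$ is constant on each $I_k$. It jumps by $w_kp_k$ at $y_k$ and equals $1$ after the last jump. Summation by parts gives (\ref{grad}). The second equation gives
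\be\label{hess}
\nabla^2S_0[a,a]=2\int\E\Big[\frac{v^2}c+\varphi'v\Big]ds .
\ee

We eliminate $v$ with a Lagrange multiplier for the third equation. Let $M=\E[cj]=\E[c^2\kappa]$. By (\ref{basic}), $M'=2\E[cj^2]$ on each step. At $y_k$ it drops by $w_kG_k$, reaching $0$ after the last drop. Given $b\in\mathbb R^{K+1}$ and $b_{-1}=0$, define
\[
\chi(0)=0,\qquad\chi'=\frac{b_k-b_{k-1}}{R_kY}\ \text{ on }I_k,\qquad\psi=\chi-\varphi .
\]
Then $\psi(y_k)=b_k-a_k$, and $\psi\,\E v$ vanishes at $0$ and at $y_K$. Add $2\int(\psi\,\E v)'ds=0$ to (\ref{hess}) and minimize pointwise in $v$:
\begin{align*}
\nabla^2S_0[a,a]&=\int\Big(2\E\Big[\frac{v^2}c+(\chi'+2\psi j)v\Big]+2\psi\varphi'M\Big)ds\\
&\ge\int\Big(-\tfrac12\E\big[c(\chi'+2\psi j)^2\big]+2\psi\varphi'M\Big)ds
=-\sum_k\int_{I_k}\Big(\tfrac12Y\chi'^2+(\psi^2M)'\Big)ds .
\end{align*}
Hence, for every $b$,
\be\label{chain}
-\nabla^2S_0[a,a]\le\sum_{k=0}^K\frac{(b_k-b_{k-1})^2}{2R_k}+\sum_{k=0}^Kw_kG_k(a_k-b_k)^2 .
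\ee
The Hessian couples all the levels of the hierarchy, while the right side couples only neighbours. We can now work on one step at a time.

\subsection{The estimate on a single step}

Fix $k$, write $m=m_k$, and set
\[
e^-=\big(1/\Lambda_k-\tau_{k-1}\big)_+,\qquad e^+=\big(1/\Lambda_k-\tau_k\big)_+ .
\]
By (\ref{r}) and (\ref{rmono}), $G$ first decreases and then increases strictly on $I_k$, either part being possibly empty. So $e^->0$ implies $r_{k-1}<m$, and $e^+>0$ implies $r_k>m$. We claim that
\be\label{step}
\frac{e^-}{m-r_{k-1}}+\frac{e^+}{r_k-m}<2R_k,
\ee
where terms with zero numerator are omitted.

The function $U(s)=\int_{y_{k-1}}^s(G-\Lambda_k)$ vanishes at both ends of $I_k$, and $\{G\le\Lambda_k\}\cap I_k$ is an interval. Thus $U$ has a zero $s_*$ with $G(s_*)\le\Lambda_k$, such that $U\ge0$ to its left and $U\le0$ to its right. We have $s_*>y_{k-1}$ if $e^->0$, and $s_*<y_k$ if $e^+>0$.

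Let $J$ be one of the two pieces into which $s_*$ cuts $I_k$. Let $W$ be the distribution function of the probability on $J$ proportional to $G\,ds$. The mean of $G$ over $J$ is $\Lambda_k$, so
\be\label{tau}
\frac1{\Lambda_k}=\int_J\tau\,dW,\qquad\text{while}\qquad\tau'=-\frac{2C(r-m)}Y .
\ee

Suppose $e^->0$ and take $J=[y_{k-1},s_*]$. Here $W$ lies above its chord and $1/Y$ is nondecreasing. By (\ref{tau}), (\ref{C}), the monotonicity of $r$ and Chebyshev's integral inequality,
\be\label{left}
e^-=\int_J\tau'(1-W)\,ds\le3(m-r_{k-1})\int_J\frac{1-W}Y\,ds\le\frac32(m-r_{k-1})\int_J\frac{ds}Y .
\ee

Suppose $e^+>0$ and take $J=[s_*,y_k]$. By (\ref{tau}), (\ref{C}) and (\ref{rate}),
\be\label{right}
e^+=-\int_J\tau'W\,ds\le3(r_k-m)\int_J\Omega\,\frac{ds}Y,\qquad\Omega=W\Big(\frac{Y(y_k)}Y\Big)^{1/5}.
\ee
It remains to show that the mean of $\Omega$ on $J$ with weight $ds/Y$ is less than $2/3$.

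Let $\bar G$ be the mean of $G$ with this weight. Since $\int_J(G-\Lambda_k)\,ds/Y=-\int_JU\,d(1/Y)\ge0$, we have $G(s_*)\le\Lambda_k\le\bar G$. So $\{G\le\bar G\}\cap J$ is an initial segment of $J$. As $\Omega$ is nondecreasing, $\int_J\Omega\,(G-\bar G)\,ds/Y\ge0$. It therefore suffices to bound the mean of $\Omega$ with weight $G\,ds/Y$.

If $m=0$, then $Y$ is constant and this mean is $\int W\,dW=1/2$. If $m>0$, use the variable $l=\ln(Y(s_*)/Y)$, ranging over $[0,L]$. By (\ref{YG}) the weight is uniform in $l$, and
\[
\Omega=e^{-(L-l)/5}\,\frac{1-e^{-l}}{1-e^{-L}},\qquad l\,\frac{d\ln\Omega}{dl}=\frac l5+\frac l{e^l-1}>\frac12 .
\]
For $l\le5/3$ the last inequality follows from $l/(e^l-1)>1-l/2$. For $5/3\le l\le5/2$ the first term is at least $1/3$, and the second exceeds $1/6$ because it is decreasing and $e^{5/2}<13$. For $l\ge5/2$ it is immediate. Hence $\Omega<\sqrt{l/L}$ on $(0,L)$, and the mean of $\Omega$ is less than $2/3$. Dividing (\ref{left}) and (\ref{right}) by $m-r_{k-1}$ and $r_k-m$ and adding proves (\ref{step}).

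\subsection{Joining the steps}

For $0\le k\le K$ choose
\[
e_k=\big(1/\Lm-\tau_k\big)_+,\qquad b_k=\Lm e_ka_k,
\]
and read $b_k^2/e_k$ as $0$ whenever $b_k=0$, including $k=-1$. Then
\be\label{site}
G_k(a_k-b_k)^2\le\Lm a_k^2-\frac{b_k^2}{e_k}.
\ee
This is an identity if $e_k>0$, and follows from $G_k\le\Lm$ otherwise.

On $I_k$ we have $e_k\le e^+$ and, for $k\ge1$, $e_{k-1}\le e^-$. So (\ref{step}) and the Cauchy-Schwarz inequality give
\be\label{bond}
\frac{(b_k-b_{k-1})^2}{2R_k}\le(r_k-m_k)\frac{b_k^2}{e_k}+(m_k-r_{k-1})\frac{b_{k-1}^2}{e_{k-1}},
\ee
with strict inequality unless $b_k=b_{k-1}=0$. Sum (\ref{bond}) over $k$. For $k<K$ the coefficient of $b_k^2/e_k$ is
\[
(r_k-m_k)+(m_{k+1}-r_k)=w_k .
\]
For $k=K$ it is $r_K-m_K$. This is at most $w_K$ by (\ref{rmono}), since $\kappa=w_K$ at the right end of $I_K$.

Inserting (\ref{site}) and (\ref{bond}) in (\ref{chain}), we get $-\nabla^2S_0[a,a]<\Lm\|a\|^2$ whenever $b\ne0$. If $b=0$ and $a\ne0$, then $G_k\le\Lm$ wherever $a_k\ne0$. In that case use (\ref{chain}) with $b=\varepsilon a$ instead. Its right side is at most $(1-\varepsilon)^2\Lm\|a\|^2+O(\varepsilon^2)$, which gives the strict bound for small $\varepsilon>0$. We have proved the following extension of (\ref{LG}), equivalent to (\ref{intro}) by (\ref{grad}).

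\begin{theorem}\label{t1}
For every $K\ge0$, all $0\le m_0<\dots<m_K<1$, every $y\in\cC$ and every $a\ne0$,
\[
-\nabla^2S_0(y)[a,a]<\Lm(y)\,\|a\|^2 .
\]
\end{theorem}

The factor $\Lm$ cannot be multiplied by any constant less than one. Indeed $\Lambda_k(0)=1$ for all $k$, and hence $\nabla p(0)=I$.

\subsection{Characteristics, minimizers and the phase transition}

By Theorem \ref{t1}, the matrix $I-t\nabla p(y)$ is invertible whenever $y\in\cC$ and $t\Lm(y)\le1$.

Take first $x\in\cC$. Every solution of (\ref{sc}) has $d_k\ge x_k-x_{k-1}>0$, $t\Lm<1$ and $y_K\le x_K+t$. For bounded $t$ the solutions thus stay in a compact subset of $\cC$, and each is nondegenerate. By the implicit function theorem their number is finite and locally constant in $t$. At $t=0$ it equals one. So there is exactly one solution $\hat y(t,x)$ for every $t\ge0$, and it is smooth in $(t,x)$.

Next let $x\in\bC$ and $t>0$. A solution lying in $\cC$ has $t\Lm\le1$, so it persists when $x$ is moved slightly into $\cC$. Hence there is at most one such solution. On any other face of $\bC$, specified by the set of $k$ with $d_k=0$, delete those levels. This leaves $m(s)$ and the remaining $p_k$ unchanged, and produces a solution in the open cone of a smaller problem, possibly with $m_0>0$. So each face contains at most one solution.

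Every local minimizer $y$ of $\cP_{t,x}$ on $\bC$ is a solution. To see this, put $f_k=(y_k-x_k)/t-p_k$, so that $\partial_{y_k}\cP_{t,x}=w_kf_k$. On a maximal block $y_i=\dots=y_{i'}$ the $p_k$ are equal, so $f_i\ge\dots\ge f_{i'}$. We may raise $y_{i'}$, which gives $f_{i'}\ge0$. If $y_i>0$ we may lower $y_i$, which gives $f_i\le0$. If $y_i=0$, then $f_i=-x_i/t\le0$ anyway. Hence all the $f_k$ vanish.

The local minimizers are therefore finite in number, and so they are strict. Two of them would survive a small displacement of $x$ into $\cC$, contradicting uniqueness there. There is thus exactly one, which we again call $\hat y(t,x)$. Being the unique global minimizer and locally bounded, it is continuous in $(t,x)$. It is stable, as a limit of stable solutions.

Conversely, let $y$ be a stable solution. Choose $y^n\in\cC$ and $t_n>0$ with $y^n\to y$, $t_n\to t$ and $t_n\Lm(y^n)<1$. Then $x^n=y^n-t_np(y^n)$ lies in $\cC$ and tends to $x$. Since $y^n=\hat y(t_n,x^n)$, continuity gives $y=\hat y(t,x)$.

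Finally consider the iteration $y^{n+1}=x+tp(y^n)$, started from any $y^0\in\cC$. Here we use that $S_0$ is concave on $\bC$, proved in \cite[Proposition 2.2]{CIM} and in \cite{Ho}. (The case $m_0>0$ is a face of the case $m_0=0$.) As in the concave-convex procedure \cite{YR}, bounding $S_0$ by its tangent plane at $y^n$ gives
\[
\cP_{t,x}(y^{n+1})\le\cP_{t,x}(y^n)-\frac{\|y^{n+1}-y^n\|^2}{2t}.
\]
The sequence is bounded and its increments tend to zero. Its limit points form a connected set of solutions, so it converges to one solution $y$. Moreover $d_k^{n+1}\ge t\Lambda_k(y^n)d_k^n>0$. If $t\Lambda_k(y)>1$, then $d_k^n$ would grow geometrically. Thus $y$ is stable, and $y=\hat y$.

Setting $q=p(\hat y)$ and differentiating (\ref{hl}), we get $\partial_{x_k}S=-w_kq_k$ and $\partial_tS=-\frac12\|q\|^2$. We collect these results.

\begin{theorem}\label{t2}
Let $K\ge0$ and $0\le m_0<\dots<m_K<1$.
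\begin{enumerate}
\item[(i)] For $x\in\cC$ and every $t\ge0$, equations (\ref{sc}) have exactly one solution. The action $S$ is $C^\infty$ on $[0,\infty)\times\cC$ and solves (\ref{hj}) classically. The overlaps are a global smooth solution of the Burgers equation $\partial_tq_k=\sum_lq_l\,\partial_{x_l}q_k$.
\item[(ii)] For $x\in\bC$ and $t>0$, equations (\ref{sc}) have at most one solution on each of the $2^{K+1}$ faces of $\bC$, the interior included. Exactly one solution, $\hat y(t,x)$, is stable. It is the only local minimizer of $\cP_{t,x}$ on $\bC$, and it is continuous in $(t,x)$.
\item[(iii)] For $x\in\bC$ and $t>0$, the iteration $y\mapsto x+tp(y)$ converges to $\hat y(t,x)$ from every starting point in $\cC$.
\end{enumerate}
\end{theorem}

The SK model is recovered at $m_0=0$, $x=0$ and $t=\beta^2$. There, any solution of Parisi's $K$-RSB equations with $0<q_0<\dots<q_K$ is the only such solution, and it is the global minimum at the given $m_k$. For $K=1$ these are the equations obtained in \cite{BDT}.

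We can also identify the singularity found in \cite{BDT}. At $x=0$ the paramagnetic solution $y=0$ has $\Lm=1$. Hence, for every $K$, we have $\hat y(t,0)=0$ if and only if $t\le1$. At $t=1$ the gradient $\nabla_xq=(I-t\nabla p)^{-1}\nabla p$ diverges as $x\to0$, because $\nabla p(0)=I$. The transition is thus a caustic at the vertex of the cone. By (ii), it is never followed by a jump of the overlaps.

Theorem \ref{t2} also justifies the saddle point step of the Fourier method. Solve the heat equation with diffusion coefficients $1/(2Nw_k)$ and initial datum $e^{-NS_0}$ on $\cC$, extended by zero:
\[
\Psi_N(t,x)=\prod_k\sqrt{\frac{Nw_k}{2\pi t}}\int_\cC e^{-N\cP_{t,x}(y)}\,dy .
\]
For $x\in\cC$ and every $t>0$ the minimum of the exponent is unique, interior and nondegenerate. Laplace's method gives
\[
-\frac1N\ln\Psi_N=S+\frac1{2N}\ln\det\big(I-t\nabla p(\hat y)\big)+O(N^{-2}).
\]

\subsection{Infinitely many steps}

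Let now $x$ and $y$ be bounded, nondecreasing, right-continuous functions from $[0,1)$ to $[0,\infty)$, and let $\|\cdot\|$ be the $L^2$ norm. Define $m(s)$ as the Lebesgue measure of $\{y\le s\}$, and replace $y_K$ in (\ref{pde}) by any upper bound for $y$. The choice does not affect $S_0$. Put $p(y)(\alpha)=\int_0^{y(\alpha)}G\,ds$ for $\alpha\in[0,1)$. Step paths with steps of width $w_k$ give back the previous setting. Up to normalization, $y=x+tp(y)$ is the critical point equation of \cite{CM}.

We use two known facts.
\begin{enumerate}
\item[(a)] If uniformly bounded paths converge in $L^1$, then $S_0$ converges and $G$ converges uniformly \cite{AC2}, \cite[Section 2]{L1}.
\item[(b)] $\Phi(0,0)$ is a strictly convex functional of the distribution function $m(\cdot)$ \cite{AC1}.
\end{enumerate}
The term $\|y-x\|^2$ is the squared Wasserstein distance between the laws of $y$ and $x$, so it is convex in $m(\cdot)$. By (b), $\cP_{t,x}$ has at most one minimizer.

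Let $x$ be strictly increasing and $t>0$. Take $K=n-1$ and $m_k=k/n$, and sample $x$ at the points $(k+\frac12)/n$. This gives a point of $\cC$. The corresponding solutions from Theorem \ref{t2} are monotone and uniformly bounded. By Helly's theorem and (a), a subsequence converges to a solution of $y=x+tp(y)$.

Now let $y$ be any solution. It is strictly increasing, so its samples $y^n$ at the same points belong to $\cC$. Since $x$ is nonnegative and nondecreasing, the function $G$ of the path $y$ has mean at most $1/t$ on each $[y^n_{k-1},y^n_k]$. By (a), $\limsup_n\Lm(y^n)\le1/t$. Choose $t_n\to t$ with $t_n\Lm(y^n)<1$. Then $x^n=y^n-t_np(y^n)$ lies in $\cC$ and tends to $x$ in $L^2$.

By Theorem \ref{t2}, $y^n$ minimizes $\cP_{t_n,x^n}$ among the step paths on this partition. Comparing with the samples of an arbitrary path and letting $n\to\infty$, we find that $y$ minimizes $\cP_{t,x}$. This proves our last result.

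\begin{theorem}\label{t3}
For every $t>0$ and every strictly increasing path $x$, the equation $y=x+tp(y)$ has exactly one solution. It is the minimizer of $\cP_{t,x}$.
\end{theorem}

\section{Conclusions and open problems}

The Hamilton-Jacobi equation of the SK model can be solved by characteristics for all times and at every level of replica symmetry breaking. Inside the cone no rule is needed to select a solution of the self-consistency equations. On the boundary, for finite $K$, the rule is the de Almeida-Thouless condition on the collapsed steps. In particular, at fixed Parisi parameters the $K$-RSB overlaps are continuous in the temperature, and the functional has no spurious local minima.

The two-body interaction is essential. With three-body couplings the replica symmetric characteristics are $x=y-tp(y)^2$. For large $t$ the right side is positive near $y=0$, negative at $y=1$ and positive again for large $y$. So at least three characteristics pass through each small $x>0$.

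Some questions are not answered here. The parameters $m_k$ were fixed, and we make no claim about uniqueness of their optimal values. We have not treated the polynomial overlap identities of \cite{BDT}, which concern the finite system. Finally, a deterministic external field destroys the log-concavity used in (\ref{forward}) once the law of $X_s$ is symmetrized. The estimates of \cite{L2} are a natural starting point for extending Theorem \ref{t1} to that case.

\end{document}
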